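\documentclass{article}

\usepackage{amsmath,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MG}{\operatorname{MG}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\Lap}{\operatorname{Lap}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\lh}{\mathfrak{h}}
\newcommand{\lv}{\mathfrak{l}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}{Question}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{A Hopf operad for the Laplacian\\ and the equations of tree metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The operad generated by the product of functions and the Euclidean
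  Laplacian is described by generators and relations, and by linear
  equations inside the operad of multigraphs. This answers a question
  of Aval, Giraudo, Karaboghossian and Tanasa. Dually, the polynomial
  relations between distances in trees are generated by the four-point
  cubics, and the quotient ring is Cohen--Macaulay.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This article deals with the operations on functions that can be built
from the pointwise product and the Laplacian, and with the polynomials
that vanish on all tree metrics. The two subjects turn out to be dual
to each other.

A multigraph on $n$ vertices defines an operation on $n$ functions,
each edge contracting two derivatives. These operations form the
insertion operad of Aval, Giraudo, Karaboghossian and Tanasa
\cite{agkt2,agkt}. They asked in \cite{agkt} for a description of the
suboperad $\LP$ generated by two isolated vertices and by a loop, that
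is, by the product and the Laplacian. They described the smaller
operad generated by the product and by $\nabla f\cdot\nabla g$, and
showed by computer that $\LP$ misses a multigraph with three vertices
and three edges.

We give two complete descriptions of $\LP$. The first is a
presentation: the identities satisfied by the Laplacian in every
dimension all follow from the one which says that it is of second
order (Theorem \ref{presentation}). The second is a membership test: a
combination of multigraphs lies in $\LP$ if and only if it is killed
by some explicit differential operators of order three (Theorem
\ref{equations}).

The method comes from Chapoton's Bessel operad \cite{chapoton}. There,
a distributive law between the commutative operad and a free operad
provides a basis of forests, and a Hopf structure turns the dual of
each component into a commutative algebra, in which he found a
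twelve-term relation. We add the Laplacian to the free operad as a
unary generator. The dual algebras are then no longer
finite-dimensional. They are the rings of polynomial functions on tree
metrics.

For any four leaves of a metric tree, two of the sums $d_{ij}+d_{kl}$,
$d_{ik}+d_{jl}$, $d_{il}+d_{jk}$ agree \cite{buneman}, so the product
of their differences vanishes. By a result of Bandelt and Steel
\cite{bandelt}, these cubics define the Zariski closure of the tree
metrics as a set. Theorem \ref{equations} says that they generate its
ideal. We also compute the Hilbert series and prove the
Cohen--Macaulay property (Theorem \ref{cm}).

Three other works are close to this one. The case of Theorem
\ref{presentation} in which only $\nabla f\cdot\nabla g$ occurs amounts
to a theorem of Bergeron and Loday \cite{bergeron}. The Lie algebra of
Section 2 extends to multigraphs the Lie algebra of trees with free
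ends of McLachlan and Murua \cite{mclachlan}. The products along
cycles in Section 3 are modeled on the wheel polynomials of Martin
\cite{martin}. None of these results is used in the proofs.

Section 1 introduces the operad, its coproduct and its dual algebras.
Section 2 shows that the forests are linearly independent. Section 3
obtains the matching upper bound from the cubics. Section 4 contains
the Cohen--Macaulay property.

\section{An operad of weighted forests}

Vector spaces are over $\QQ$, and operads are indexed by non-empty
finite sets. A \textit{graph} may have loops and multiple edges. Its
\textit{degree} is its number of edges, and its \textit{type} is the
partition of its vertices into connected components. A loop counts
twice in the valence of a vertex.

\subsection{Multigraphs and the Laplacian}

Let $\MG(I)$ be the polynomial ring in variables $s_{ij}=s_{ji}$ for
$i,j\in I$. Its monomials are the graphs on $I$. We think of $s_{ij}$
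as the scalar product $k_i\cdot k_j$ of generic vectors in a space of
large dimension, and write $k_B=\sum_{i\in B}k_i$. For $Q\in\MG(J)$,
the composition $P\circ_\star Q$ is obtained by substituting $k_J$ for
$k_\star$ in $P$ and multiplying by $Q$. This is the insertion operad
of \cite{agkt}.

It acts on smooth functions on $\RR^d$: apply
$P(\nabla_i\cdot\nabla_j)$ to $\prod_i f_i(q_i)$ and restrict to the
diagonal. The elements
\begin{equation*}
  E=1\in\MG(\{i,j\}),\qquad L=s_{ii}\in\MG(\{i\}),\qquad
  \Gamma=s_{ij}\in\MG(\{i,j\})
\end{equation*}
act as the product, the Laplacian and $\nabla f\cdot\nabla g$. The
operad $\LP$ is the suboperad generated by $E$ and $L$.

\subsection{Rewriting rules and forests}

Let $\Lap$ be the operad of commutative associative algebras with a
linear operator $L$ such that
\begin{equation}
  \label{seven}
  L(abc)=aL(bc)+bL(ac)+cL(ab)-abL(c)-acL(b)-bcL(a).
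\end{equation}
If $\Gamma$ is defined by the first of the rules
\begin{equation}
  \label{rules}
  \begin{aligned}
    L(ab)&=aL(b)+bL(a)+2\Gamma(a,b),\\
    \Gamma(a,bc)&=b\,\Gamma(a,c)+c\,\Gamma(a,b),
  \end{aligned}
\end{equation}
then (\ref{seven}) is equivalent to the second one. Both hold in
$\MG$, so there is a surjection from $\Lap$ to $\LP$.

A \textit{binary tree} on $I$ is rooted and non-planar, with leaves
labeled by $I$. It has an edge ending at the root, hence $2|I|-1$
edges in all. Let $C(e)$ be the set of leaves above the edge $e$. A
\textit{weighted tree} is a binary tree with an integer $w(e)\geq0$ on
each edge. It defines an element of $\Lap$, with $\Gamma$ at each
inner vertex and $L^{w(e)}$ on each edge. Its image in $\MG(I)$ is
\begin{equation}
  \label{treepoly}
  \prod_{v}\big(k_{C(v')}\cdot k_{C(v'')}\big)\,
  \prod_e\big(k_{C(e)}\cdot k_{C(e)}\big)^{w(e)},
\end{equation}
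where $v'$ and $v''$ are the two edges above the inner vertex $v$. Let
$\TT(I)$ be the span of these polynomials. They involve only connected
graphs, and $\TT$ is a suboperad of $\LP$.

A \textit{weighted forest} is a product of weighted trees. By
(\ref{rules}), the span of the weighted forests is stable under $E$,
$\Gamma$ and $L$, so it is all of $\Lap$. Therefore
\begin{equation}
  \label{types}
  \LP(I)=\bigoplus_\pi\bigotimes_{B\in\pi}\TT(B),
\end{equation}
where $\pi$ runs over the partitions of $I$. The summand indexed by
$\pi$ involves only graphs of type $\pi$.

\subsection{The coproduct and the dual algebras}

Let $\Delta$ be the coproduct of the polynomial ring $\MG(I)$ for
which the $s_{ij}$ are primitive. It is a morphism of operads, since
composition is a linear substitution followed by a product. On
generators,
\begin{equation*}
  \Delta(E)=E\otimes E,\quad
  \Delta(L)=L\otimes 1+1\otimes L,\quad
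  \Delta(\Gamma)=\Gamma\otimes E+E\otimes\Gamma .
\end{equation*}
So $\LP$ is a Hopf suboperad. Up to sign conventions, the formulas for
$E$ and $\Gamma$ are those of \cite{chapoton}.

The graded dual of $\MG(I)$ is the polynomial ring $S(I)$ in variables
$y_{ij}=y_{ji}$. Here $y_{ij}$ acts as $\partial/\partial s_{ij}$ for
$i\not=j$, the variable $y_{ii}$ acts as $2\,\partial/\partial s_{ii}$,
and the pairing is the constant term of the result. Monomials of
$S(I)$ are again seen as graphs. The orthogonal of $\LP(I)$ is an
ideal $\ib(I)$.

Give positive lengths $\tau_e$ to the edges of a binary tree on $I$.
The associated \textit{tree matrix} $Y$ has for entry $Y_{ij}$ the sum
of the $\tau_e$ such that $i,j\in C(e)$. Regard the root as one more
leaf, named $0$, and set $y_{0i}=y_{00}=0$. The distances between
leaves are the values at $Y$ of
\begin{equation}
  \label{distance}
  d_{ij}=y_{ii}+y_{jj}-2y_{ij},\qquad i,j\in I\sqcup\{0\}.
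\end{equation}
This invertible change of coordinates identifies the tree matrices on
$I$ with the metrics of binary trees with leaf set $I\sqcup\{0\}$.

\begin{prop}
  \label{duality}
  The ideal $\ib(I)$ consists of the polynomials that vanish on all
  tree matrices.
\end{prop}
\begin{proof}
  The composites of $E$ and $L$ are the products
  $\prod_e(k_{C(e)}\cdot k_{C(e)})^{w(e)}$ over the edges of a binary
  tree. Up to non-zero factors, they are the Taylor coefficients in
  $\tau$ of
  \begin{equation*}
    \exp\Big(\tfrac12\sum_e\tau_e\,k_{C(e)}\cdot k_{C(e)}\Big)
    =\exp\Big(\tfrac12\sum_{(i,j)\in I^2}Y_{ij}s_{ij}\Big).
  \end{equation*}
  The pairing of $\varphi\in S(I)$ with this series is $\varphi(Y)$.
\end{proof}

Taking orthogonals in (\ref{types}) gives the following.

\begin{lemma}
  \label{btypes}
  The ideal $\ib(I)$ is the direct sum of its parts of each type. Its
  part of type $\pi$ is spanned by the products of an element of
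  $\ib(B)$ of connected type, for some $B\in\pi$, with connected
  graphs on the other blocks of $\pi$.
\end{lemma}

\section{Independence of the forests}

We argue by induction on the number of vertices. The induction has to
be carried out in a larger space, where graphs may have free ends.

\subsection{Graphs with legs}

Let $p$ be one more generic vector. A factor $p\cdot k_i$ is a
\textit{leg} at $i$, and it counts as an edge in the degree. Consider
the combinations of connected graphs with legs on finite sets. On the
empty set we allow only the \textit{bare edge} $A=\frac12\,p\cdot p$,
which has two legs and degree one. For $H$ and $K$ on disjoint sets
$I$ and $J$, let
\begin{equation}
  \label{bracket}
  \{H,K\}=(k_J\cdot\partial_pH)\,K-(k_I\cdot\partial_pK)\,H .
\end{equation}
This is a Lie bracket, being the canonical Poisson bracket of the
functions $He^{k_I\cdot q}$ and $Ke^{k_J\cdot q}$.

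For $P\in\TT(I)$, let $Z_P=\{A,P\}=(p\cdot k_I)P$. Let $\lv$ be the
Lie algebra generated by $A$ and the $Z_P$. Its graphs all have at
least one leg. For $P,Q$ in $\TT$ one has $\{P,Q\}=0$ and
$\{Z_P,Q\}=\Gamma(P,Q)$. So $\lh=\TT\oplus\lv$ is stable under
brackets with the generators of $\lv$, and is a Lie algebra. It is
graded by degree and by number of legs.

\begin{lemma}
  \label{quantize}
  Let $H\in\lv(I)$ have $m$ legs. There is an element $\widehat H$ of
  $\TT(I\sqcup\{\star\})$ equal to $H|_{p=k_\star}$, up to terms of
  degree less than $m$ in $k_\star$.
\end{lemma}
\begin{proof}
  Take $L/2$ for $A$ and $\Gamma(P,\star)$ for $Z_P$. By Taylor's
  formula, the commutator
  $\widehat H\circ_\star\widehat K-\widehat K\circ_\star\widehat H$
  works for $\{H,K\}$.
\end{proof}

\subsection{Cutting a graph at a vertex}

Let $G$ be a connected graph with legs on $I$, and let $x\in I$.
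Remove $x$, and turn the ends of edges at $x$ into \textit{new legs}.
Then $G$ falls into \textit{pieces}. These are connected graphs with
legs on the blocks of a partition of $I\setminus\{x\}$, and some bare
edges. Each piece has at least one new leg, and may have some old
legs. The graph $G$ is determined by the multiset of its pieces.

A piece is \textit{closed} if all its legs are new. It is
\textit{open} if it has exactly one new leg and at least one old leg.

Suppose given a family of objects on each non-empty finite set, each
object having a degree and a number of legs. Let
$g=\sum_m g_m(\xi,t)z^m$ be its generating series, exponential in the
variable $\xi$ for vertices, with $t$ for the degree and $z$ for legs.
An \textit{assembly} on a set $J$ consists of
\begin{enumerate}
\item a partition of $J$, with an object on each block, declared
  either closed (if it has at least one leg) or open (if it has at
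  least two),
\item any number of closed bare edges and any number of open ones.
\end{enumerate}
Degrees add up, and each open object with $m$ legs gives $m-1$ legs to
the assembly. The generating series of assemblies is
\begin{equation*}
  \Psi(g)=\frac{\exp\big(\sum_{m\geq1}g_m\big)}{1-t}\cdot
  \frac{\exp\big(\sum_{m\geq2}g_mz^{m-1}\big)}{1-tz}.
\end{equation*}
Let $\eta$ be the unique series vanishing at $\xi=0$ such that
$\partial_\xi\eta=\Psi(\eta)$.

\begin{lemma}
  \label{series}
  The series $\eta_0$ counts the weighted trees.
\end{lemma}
\begin{proof}
  The series $f$ of weighted trees satisfies $(1-t)f=\xi+tf^2/2$, so
  $\partial_\xi f=1/(1-t-tf)$. Let
  \begin{equation*}
    g=f+z\log\frac{1-tz}{1-tz-tf}.
  \end{equation*}
  Then $g_0=f$ and $g_1=-\log(1-tf)$. The two factors of $\Psi(g)$ are
  $1/(1-t-tf)$ and $(1-tf)/(1-tz-tf)$. Their product is
  $\partial_\xi g$, whence $g=\eta$.
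\end{proof}

\begin{prop}
  \label{lower}
  The generating series of $\lh$ on non-empty sets is at least $\eta$,
  coefficient by coefficient.
\end{prop}
\begin{proof}
  Fix $x\in I$, and choose homogeneous bases of $\lv(B)$ for the
  non-empty subsets $B$ of $I\setminus\{x\}$. Consider an assembly of
  basis elements on $I\setminus\{x\}$. Let $H_1,\dots,H_a$ be its open
  members and $K_1,\dots,K_b$ its closed members, bare edges included,
  in any order. Then $\lh(I)$ contains
  \begin{equation*}
    \{H_1,\{H_2,\dots\{H_a,\,
    \widehat K_1\circ_\star\dots\circ_\star\widehat K_b\}\dots\}\},
  \end{equation*}
  where the last input $\star$ is renamed $x$. By (\ref{bracket}) and
  Lemma \ref{quantize}, its part of highest degree in $k_x$ is
  \begin{equation*}
    \prod_i(k_x\cdot\partial_pH_i)\,\prod_jK_j|_{p=k_x}.
  \end{equation*}
  The first factors are combinations of open pieces, and the others
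  are combinations of closed pieces. The map
  $H\mapsto k_x\cdot\partial_pH$ is injective on $\lv$, by Euler's
  formula. Since a graph factors uniquely into pieces, distinct
  assemblies give linearly independent products. The claim follows by
  induction on $|I|$.
\end{proof}

\subsection{The identities of the Laplacian}

\begin{theo}
  \label{presentation}
  The map from $\Lap$ to $\LP$ is an isomorphism, and the weighted
  forests form a basis. For $|I|=n$, the Hilbert series of $\LP(I)$ is
  \begin{equation}
    \label{hilbert}
    \sum_{v=0}^{n-1}\frac{(n-1+v)!}{2^v\,v!\,(n-1-v)!}\,
    \frac{t^v}{(1-t)^{n+v}}.
  \end{equation}
\end{theo}
\begin{proof}
  The part of $\lh$ without legs is $\TT$. By Lemma \ref{series} and
  Prop.~\ref{lower}, the polynomials (\ref{treepoly}) are linearly
  independent. By (\ref{types}), so are the images of the weighted
  forests, which span $\Lap$. A forest with $v$ inner vertices has
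  $n+v$ edges, and the number of such forests is the coefficient of
  the Bessel polynomial appearing in (\ref{hilbert}), see
  \cite{chapoton}.
\end{proof}

In other words, (\ref{rules}) is a distributive law, in the sense of
\cite{markl}, between the commutative operad and the free operad on
$L$ and $\Gamma$.

\begin{coro}
  On a Riemannian manifold of dimension at least $n$, every
  multilinear identity in $n$ functions between the product and the
  Laplacian follows from associativity, commutativity and
  (\ref{seven}).
\end{coro}
\begin{proof}
  Take a non-zero real combination of weighted forests, and let $P$ be
  the image in $\RR\otimes\MG(I)$ of its part of highest degree. The
  principal symbol of the corresponding operator is the value of $P$
  on the Gram matrix of $n$ covectors. These matrices are Zariski
  dense, and $P\not=0$.
\end{proof}

\section{The four-point cubics}

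In this section the cubics are used to reduce every graph to
assemblies. The reduction needs some relations of higher degree, which
are then derived from the cubics by induction.

\subsection{The ideal of the cubics}

For $i,j,k,l$ in $I\sqcup\{0\}$, the \textit{four-point cubic} is
$(\alpha-\beta)(\beta-\gamma)(\gamma-\alpha)$, where
\begin{equation*}
  \alpha=y_{ij}+y_{kl},\qquad\beta=y_{ik}+y_{jl},\qquad
  \gamma=y_{il}+y_{jk}.
\end{equation*}
It is alternating in the four indices. Replacing $y$ by $d$ multiplies
it by $-8$. Let $\ia(I)$ be the ideal generated by these cubics. The
four-point condition gives $\ia(I)\subset\ib(I)$. Any map from
$I\sqcup\{0\}$ to $J\sqcup\{0\}$ that fixes $0$ sends $\ia(I)$ into
$\ia(J)$. So one may identify vertices in a relation, or replace them
by $0$.

For distinct elements of $I$, define
\begin{align}
  V_{ijk}&=(y_{ij}-y_{ik})(y_{ik}-y_{jk})(y_{jk}-y_{ij}),\notag\\
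  \label{wheel}
  W_{hlij}&=(y_{li}-y_{lh})(y_{ij}-y_{ih})(y_{jl}-y_{jh})\\
  &\qquad-(y_{lj}-y_{lh})(y_{ji}-y_{jh})(y_{il}-y_{ih}).\notag
\end{align}
Once expanded, $W_{hlij}$ is the sum of the twelve paths through
$h,l,i,j$, each with the sign of the order in which it visits them. It
is the signed form of the twelve-term relation of \cite{chapoton}.

The four-point cubic on $i,j,k,0$ is $V_{ijk}$. On four elements of
$I$, each monomial of the cubic is a path or omits exactly one vertex.
The paths add up to $\pm2W$, and the monomials omitting a given vertex
add up to $\pm V$. Hence $\ia(I)$ is generated by the $V$ and the $W$.
All monomials of such a generator connect the same set of vertices, so
$\ia(I)$ is the direct sum of its parts of each type.

Let $c_1,\dots,c_k$ and $h$ be distinct elements of $I$, with $k\geq2$
and $c_{k+1}=c_1$. For $a,b$ among the $c_i$, the polynomial
\begin{equation}
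  \label{cycle}
  (y_{ah}-y_{bh})\prod_{i=1}^k(y_{c_ic_{i+1}}-y_{c_ih})
\end{equation}
is called a \textit{cycle relation}. It will be shown to lie in
$\ia(I)$.

\subsection{Exchanging and moving legs}

Let $U$ be a finite set disjoint from $I$. Let $N(I;U)$ be the span of
the connected graphs on $I\sqcup U$, modulo $\ia$ and modulo the
graphs in which some element of $U$ has valence at least two. It is
spanned by connected graphs on $I$ with legs labeled by $U$.

\begin{lemma}
  \label{symmetry}
  The permutations of $U$ act trivially on $N(I;U)$.
\end{lemma}
\begin{proof}
  Let $\sigma$ exchange $u$ and $u'$. Let $F_\delta$ be spanned by the
  graphs in which $u$ and $u'$ are at distance at most $\delta$.
  Consider a graph $G$ with legs, containing a path of length $\delta$
  from $u$ to $u'$. Let $h,l,i,j$ be consecutive on this path, and
  multiply $W_{hlij}$ by the remaining edges of $G$. Two of the twelve
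  paths have ends $h$ and $j$, and their signs are opposite. The ten
  others give elements of $F_{\delta-1}$.

  So, modulo $F_{\delta-1}$, one can reorder at will the inner
  vertices along the path, leaving all other edges unchanged.
  Reversing their order gives $\sigma G$. Thus $\sigma-1$ maps
  $F_\delta$ to $F_{\delta-1}$, and is nilpotent. As $\sigma^2=1$, one
  has $\sigma=1$.
\end{proof}

\begin{lemma}
  \label{tripod}
  Let $G$ be a tree on $B$ with three legs $u,x',x''$, of degree $d$.
  Assume that $\ia$ contains the cycle relations of degree at most
  $d$. Let $\overline G$ be obtained by merging $x'$ and $x''$ into
  one vertex $x$. In $N(B\sqcup\{x\};\{u\})$, the graph $\overline G$
  is a combination of graphs where $x$ has valence at least three.
\end{lemma}
\begin{proof}
  Take the quotient by the graphs where $x$ has valence at least
  three. Merging defines a linear map from $N(B;\{u,x',x''\})$ to this
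  quotient. Call a tree \textit{null} if it lies in the kernel. We show
  by induction on $|B|$ that all trees are null.

  If a vertex of $B$ has valence one, remove it, apply the induction
  hypothesis, and multiply again by its edge. So such trees are null.
  Any other tree consists of a center and three arms leading to the
  legs. The \textit{length} of an arm is the number of its vertices in
  $B$, the center excluded.

  Suppose that the arm leading to $u$ has length zero. Then $u$ is
  attached to a cycle of $\overline G$ passing through $x$. Apply
  (\ref{cycle}) to this cycle, with $h=u$. Modulo the terms where $u$
  has valence at least two, it says that $u$ can be moved to $x$. So
  $G$ is null. By Lemma \ref{symmetry}, every tree with an arm of
  length zero is null.

  Now number the arms and use a second induction, on the length of the
  first one. Suppose that the first and third arms have positive
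  length. Let $b$ be the center, let the first arm begin with $e,a$,
  and let the third begin with $c$. Here $a$ may be a leg. Multiply
  $W_{aebc}$ by the remaining edges of $G$, and examine the twelve
  paths.
  \begin{itemize}
  \item Six paths end at $e$, which then has valence one. They give
    null trees.
  \item The paths $beca$, $ceba$, $beac$ and $ceab$ give trees with a
    shorter first arm, or graphs with a leg of valence two. These
    terms vanish as well.
  \item The paths $aebc$ and $aecb$ have opposite signs.
  \end{itemize}
  So $G$ is congruent, modulo null trees, to the tree given by $aecb$.
  This tree has center $c$, the same first arm and a shorter third
  arm. After enough such moves, the third arm has length zero.
\end{proof}

\subsection{An upper bound}

\begin{prop}
  \label{upper}
  Let $|I|=n$ and $|U|=m$. Assume either that $d=n+m-1$, or that $\ia$
  contains the cycle relations of degree at most $d$. Then the
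  dimension of $N(I;U)$ in degree $d$ is at most the coefficient of
  $z^mt^d\xi^n/n!$ in $\eta$.
\end{prop}
\begin{proof}
  We use induction on $n$. Fix $x\in I$, and filter $N(I;U)$ by
  counting graphs with larger valence at $x$ as negligible. Cut each
  graph at $x$.

  The class of a graph in the associated graded space depends
  multilinearly on the classes of its pieces in their own spaces $N$.
  Indeed, a relation between pieces comes from an element of $\ia$
  whose other terms are connected and have a leg of valence at least
  two. Substitute $x$ for the new legs and multiply by the other
  pieces. Each of these other terms then has an element of $U$ of
  valence at least two, or a larger valence at $x$.

  Next, only open and closed pieces are needed. If $d=n+m-1$, the
  graphs are trees, and each piece is a tree with a single new leg.
  Otherwise, suppose that a piece has two new legs and an old leg.
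  Apply Lemma \ref{tripod} to a spanning tree of this piece with these
  three legs, and multiply by all the remaining edges. This shows that
  the class of the graph is zero.

  By Lemma \ref{symmetry}, the labels of the legs do not matter,
  either in the pieces or in the whole graph. So the associated graded
  space is spanned by assemblies of basis elements of spaces $N$ on
  fewer vertices. The pieces of a tree are trees, and all pieces have
  degree at most $d$, so the induction hypothesis applies to them. The
  bound follows from $\partial_\xi\eta=\Psi(\eta)$.
\end{proof}

Take $U$ empty. The space $N(I;\emptyset)$ is the connected part of
$S(I)/\ia(I)$. It maps onto the connected part of $S(I)/\ib(I)$, which
is dual to $\TT(I)$ and has series $\eta_0$. This proves the next
statement.

\begin{coro}
  \label{connected}
  Every combination of spanning trees of $I$ that lies in $\ib(I)$
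  lies in $\ia(I)$. If $\ia$ contains the cycle relations of degree at
  most $d$, then $\ia$ and $\ib$ have the same connected parts in
  degree at most $d$.
\end{coro}

\subsection{The cycle relations}

Let us replace the root $0$ in (\ref{cycle}) by a further argument
$r$. Set
\begin{equation*}
  v_i=y_{ih}-y_{ir},\qquad w_{ij}=y_{ij}-y_{ih}-y_{jr}+y_{hr},\qquad
  K=(v_a-v_b)\prod_{i=1}^kw_{c_ic_{i+1}}.
\end{equation*}
For $r=0$, this is (\ref{cycle}).

\begin{lemma}
  \label{vanish}
  The polynomial $K$ lies in $\ib$, whether or not its arguments are
  distinct.
\end{lemma}
\begin{proof}
  In a metric tree, project each leaf $i$ on the path from $r$ to $h$,
  and let $\lambda_i$ be the distance from $r$ to this projection. By
  (\ref{distance}),
  \begin{equation*}
    v_a-v_b=\lambda_a-\lambda_b,\qquad
    2w_{ij}=d_{ih}+d_{jr}-d_{ij}-d_{hr}.
  \end{equation*}
  The second expression is zero when $\lambda_i<\lambda_j$. If
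  $\lambda_a\not=\lambda_b$, then $\lambda$ increases strictly at some
  step of the cycle.
\end{proof}

\begin{prop}
  \label{cycles}
  Assume that $\ia$ and $\ib$ agree in degree at most $k$, on all
  finite sets. Then $\ia$ contains the cycle relations of degree
  $k+1$.
\end{prop}
\begin{proof}
  For $k=2$, the relation is $\pm V$. Let $k\geq3$. By telescoping,
  one may assume that $a=c_1$ and $b=c_2$. All congruences are modulo
  $\ia$.

  \paragraph{Equal arguments}
  If two of its $k+2$ arguments are equal, then $K\equiv0$. Indeed,
  $K$ is zero if $h=r$, if $c_i=h$ or if $c_i=r$. If a vertex $c$
  occurs twice on the cycle, the cycle splits into two shorter closed
  walks through $c$. Write $v_a-v_b=(v_a-v_c)+(v_c-v_b)$. Each of the
  two resulting terms is a multiple of a polynomial of Lemma
  \ref{vanish} of degree at most $k$.

  \paragraph{Antisymmetry}
  Let the arguments form a set $B$ of $k+2$ elements different from
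  $0$. The sum
  \begin{equation*}
    \sum_{B'\subset B}(-1)^{|B'|}K|_{B'\to0}
  \end{equation*}
  is the part of $K$ made of graphs without isolated vertices. As $K$
  has no loops, Lemma \ref{btypes} shows that each of its parts of a
  given type lies in $\ib$. The connected part has $k+1$ edges on
  $k+2$ vertices, so it lies in $\ia$ by Corollary \ref{connected}. In
  the other parts, every component has between $1$ and $k$ edges, so
  they lie in $\ia$ by Lemma \ref{btypes} and the hypothesis. The
  terms with $|B'|\geq2$ have equal arguments. Therefore
  \begin{equation*}
    K\equiv\sum_{c\in B}K|_{c\to0}.
  \end{equation*}
  Now identify two elements of $B$. Only two terms can survive, and
  \begin{equation*}
    K(\dots,0,\dots,c,\dots)+K(\dots,c,\dots,0,\dots)\equiv0.
  \end{equation*}
  A transposition of two other arguments is a product of three
  exchanges with $0$. So (\ref{cycle}) is alternating in
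  $c_1,\dots,c_k$ modulo $\ia$.

  For $k=3$, the three rotations of (\ref{cycle}) are thus congruent.
  Their sum is zero, which settles this case.

  \paragraph{Symmetry}
  Let $k\geq4$ and $r=0$. Choose distinct consecutive vertices
  $l,i,j,m$ on the cycle, with $i$ and $j$ different from $a$ and $b$.
  Formula (\ref{wheel}) gives
  \begin{align*}
    W_{hlij}&=w_{li}w_{ij}w_{jl}-w_{lj}w_{ji}w_{il},\\
    W_{mlij}&=(w_{li}-w_{lm})(w_{ij}-w_{im})(w_{jl}-w_{jm})\\
    &\qquad-(w_{lj}-w_{lm})(w_{ji}-w_{jm})(w_{il}-w_{im}).
  \end{align*}
  By subtraction,
  \begin{equation*}
    w_{li}w_{ij}w_{jm}-w_{lj}w_{ji}w_{im}\in
    \ia+(w_{lm},\ w_{li}w_{im},\ w_{lj}w_{jm}).
  \end{equation*}
  Multiply by the other factors of $K$. The three shortcuts give
  multiples of relations for shorter cycles through $a$ and $b$, which
  lie in $\ia$. So exchanging $i$ and $j$ does not change $K$ modulo
  $\ia$. Together with antisymmetry, this gives $K\equiv0$.
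\end{proof}

\subsection{Equations for the operad and for tree metrics}

\begin{theo}
  \label{equations}
  The ideal of the polynomials vanishing on all tree metrics with leaf
  set $I\sqcup\{0\}$ is generated by the four-point cubics.
  Equivalently, an element of $\MG(I)$ belongs to $\LP(I)$ if and only
  if it is killed by all the operators $V_{ijk}$ and $W_{hlij}$, where
  $y_{ij}=\partial/\partial s_{ij}$.
\end{theo}
\begin{proof}
  Assume that $\ia$ and $\ib$ agree in degree less than $d$. By Lemma
  \ref{vanish} and Prop.~\ref{cycles}, the cycle relations of degree
  at most $d$ lie in $\ia$. By Corollary \ref{connected} and Lemma
  \ref{btypes}, the two ideals agree in degree $d$. So $\ia=\ib$. The
  first statement follows from Prop.~\ref{duality}. The second holds
  because the orthogonal of an ideal is the common kernel of its
  generators.
\end{proof}

\begin{coro}
  A single graph belongs to $\LP$ if and only if, once its loops are
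  erased, each component has at most two vertices, or is a simple
  star, or is a simple triangle.
\end{coro}
\begin{proof}
  Distinct monomials of $V$ or $W$ send a graph to multiples of
  distinct graphs, so there is no cancellation. The condition is
  therefore that the graph contain no path on four vertices, and no
  double edge adjacent to an edge leading to a third vertex.
\end{proof}

\section{Depth of the dual algebras}

Let $R(I)=S(I)/\ib(I)$. We first study the ideal of $R(I)$ spanned by
the connected graphs, and then pass to $R(I)$ by a translation.

\subsection{A lemma on words}

Consider the words in which each of the letters $L,Z_1,\dots,Z_k$
occurs once. Let $q_0$ delete $L$. For $1\leq a\leq k$, let $q_a$ be
zero on the words where $Z_a$ precedes $L$, and let
\begin{equation*}
  q_a(u_1Lu_2Z_au_3)=u_1u_2Z_au_3+u_1Z_au_2u_3 .
\end{equation*}

\begin{lemma}
  \label{words}
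  The common kernel of the linear maps $q_0,q_1,\dots,q_k$ is zero.
\end{lemma}
\begin{proof}
  For a word $u$, let $\ad(u)$ be the composite of the commutators
  with its letters. By triangularity in the position of $L$, any
  element can be written $\sum_u(\ad(u)L)\,v_u$. Here $u$ runs over
  the words on subsets of the $Z_a$, and $v_u$ is a combination of
  words on the complementary subset. Assume that it lies in the common
  kernel. Applying $q_0$ gives $v_\emptyset=0$.

  Let $u$ be non-empty, and write $\setminus a$ for the deletion of
  $Z_a$. A direct computation gives
  \begin{equation*}
    q_a\big((\ad(u)L)\,v\big)=
    \begin{cases}
      -\mu_a(u)\,\big(\ad(u\setminus a)Z_a\big)\,v&
      \text{if $Z_a$ occurs in $u$,}\\
      \big(\ad(u)Z_a\big)\,(v\setminus a)&\text{otherwise,}
    \end{cases}
  \end{equation*}
  where $\mu_a(u)$ is $2$ if $u$ ends with $Z_a$, and $1$ if not.

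  Use the Poincar\'e--Birkhoff--Witt filtration of the free
  associative algebra on the $Z_a$. Suppose that some $v_u$ is
  non-zero. Let $r$ be the largest filtration degree of the $v_u$, and
  let $\bar v_u$ be their classes in degree $r$. Deleting a letter
  lowers the filtration degree, so only the first case contributes in
  degree $r+1$. In the symmetric algebra of the free Lie algebra, one
  can single out the factor containing $Z_a$. The elements
  $\ad(u')Z_a$, for words $u'$ not containing $Z_a$, are linearly
  independent. Hence, for every set $B$ of letters and every $Z_a$ in
  $B$,
  \begin{equation*}
    \sum_{u\text{ on }B}\mu_a(u)\,(u\setminus a)\otimes\bar v_u=0 .
  \end{equation*}
  Append $Z_a$ to the words and sum over $a$. One gets
  $\sum_u(1+\rho)u\otimes\bar v_u=0$, where $\rho$ is the sum of all
  ways of moving one letter to the end.

  The eigenvalues of $\rho$ are non-negative integers
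  \cite{phatarfod}. To see this, let $\rho_j$ be the sum of all ways
  of moving an ordered list of $j$ distinct letters to the end. Then
  $\rho_j(\rho-j)=\rho_{j+1}$, and $\rho_j=0$ for large $j$. So
  $1+\rho$ is invertible and all $\bar v_u$ vanish, a contradiction.
\end{proof}

\subsection{The Cohen--Macaulay property}

Let $|I|=n$. The space $\TT(I)_{n-1}$ is spanned by the weighted trees
without $L$, and $\TT(I)_n$ by those with exactly one $L$. For a
linear form $\theta\in S(I)$ and $P\in\TT(I)$, let $\theta\cdot P$ be
the connected part of the derivative $\theta P$. It lies in $\TT(I)$,
because $\LP(I)$ is a subcoalgebra.

\begin{prop}
  \label{parameters}
  There are linear forms $\theta_1,\dots,\theta_{2n-1}$ such that the
  map sending $P$ to $(\theta_l\cdot P)_l$ is injective on $\TT(I)_n$.
\end{prop}
\begin{proof}
  We use induction on $n$. Fix $x\in I$. Following the path from the
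  root to $x$, write a weighted tree as a word in $L,Z_1,\dots,Z_k$
  applied to $x$. Here $Z_a=\Gamma(P_a,\cdot)$, where $P_a$ is a
  weighted tree on a set $B_a$, and the $B_a$ partition
  $I\setminus\{x\}$. A tree with one $L$ is \textit{outer} if $L$
  occurs in this word, and \textit{inner} if it occurs in some $P_a$.

  Write $\theta_l=\theta'_l+\varepsilon\theta''_l$, where $\theta'_l$
  involves only the variables $y_{xi}$ and $y_{xx}$, and $\theta''_l$
  only the others. In the graphs of an inner tree, all edges outside
  the blocks $B_a$ are bridges, so $\theta'_l$ acts by zero. Rescale
  the inner trees by $1/\varepsilon$ and let $\varepsilon$ tend to
  zero. It suffices to prove injectivity for the limit map, which
  applies the $\theta'_l$ to outer trees and the $\theta''_l$ to inner
  trees.

  On an inner tree, $\theta''_l$ acts only on the factor $P_a$
  containing $L$, through the variables indexed by $B_a$. On outer
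  trees, $y_{xx}$ acts as $2q_0$. For $i\in B_a$, the action of
  $y_{xi}$ is zero unless the word has the form $u_1Lu_2Z_au_3$. In
  that case, by (\ref{treepoly}), the derivative is
  \begin{equation*}
    2\,u_1u_2Z_au_3(x)+u_1Lu_2\big(P_a\,u_3(x)\big).
  \end{equation*}
  Expand the second term with (\ref{rules}). Its connected part is
  $2\,u_1Z_au_2u_3(x)$, plus terms where some letters of $u_2$ act on
  $P_a$. These have a smaller value of $k$.

  The limit map is thus triangular with respect to $k$, with one
  diagonal block for each partition of $I\setminus\{x\}$. Injectivity
  of a block is a Zariski open condition on the pairs
  $(\theta'_l,\theta''_l)$, so one good choice for each partition is
  enough. Take the $k+1$ pairs $(y_{xx},0)$ and $(y_{xi_a},0)$ with
  $i_a\in B_a$. On the outer part of the block they act as
  $2q_0,\dots,2q_k$, and Lemma \ref{words} applies. For the inner
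  part, take for each $a$ the $2|B_a|-1$ pairs $(0,\theta'')$ given by
  induction on $B_a$. The total number of pairs is $2n-1$.
\end{proof}

\begin{theo}
  \label{cm}
  The ring $R(I)$ of polynomial functions on tree metrics with $n+1$
  leaves is Cohen--Macaulay of dimension $2n-1$. Its Hilbert series is
  (\ref{hilbert}).
\end{theo}
\begin{proof}
  The ring $R(I)$ is dual to $\LP(I)$, which gives its Hilbert series
  and its dimension. Let $N$ be the ideal spanned by the connected
  graphs. It is generated by the spanning trees, in degree $n-1$. It
  is dual to $\TT(I)$, so its Hilbert series is
  $(\dim N_{n-1})\,t^{n-1}/(1-t)^{2n-1}$.

  The dual of Prop.~\ref{parameters} says that
  $N_n=\sum_l\theta_lN_{n-1}$. By induction on the degree, $N_{n-1}$
  generates $N$ over the polynomial ring on
  $\theta_1,\dots,\theta_{2n-1}$. In view of its Hilbert series, $N$
  is free over this ring. So $N$ is a Cohen--Macaulay module.

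  At the matrix with all entries equal to $1$, every graph is
  invertible. So $N$ and $R(I)$ have the same localization there.
  Adding this matrix to a tree matrix only lengthens the root edge, so
  this translation is an automorphism of $R(I)$. Hence $R(I)$ is
  Cohen--Macaulay at the origin, which suffices for a graded ring.
\end{proof}

\subsection{A comparison and some questions}

Call a pair of a perfect matching of $\{1,\dots,2n-2\}$ \textit{long}
if its elements are not consecutive. The coefficient in
(\ref{hilbert}) counts the matchings with $n-1-v$ marked pairs of
consecutive elements. So, over the denominator $(1-t)^{2n-1}$, the
numerator of (\ref{hilbert}) counts the matchings by long pairs. For
five leaves it is $1+3t+6t^2+5t^3$. Martin \cite{martin} found the
same series for the variety of slopes determined by $n+1$ points in
the plane.

\begin{question}
  Do these two varieties have the same graded Betti numbers?
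\end{question}

The proofs above rely on characteristic zero, and on a dimension $d$
at least equal to the number of functions.

\begin{question}
  For fixed $d$, do the identities between the product and the
  Laplacian on $\RR^d$ follow from finitely many of them?
\end{question}

\end{document}
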